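\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bt}{{\boldsymbol t}}

\begin{document}

\title{Six even beta values and one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zudilin's theorem that Dirichlet's beta function takes an irrational value at one of the points $2,4,\dots,12$.
The argument uses a Hankel determinant, Rolle's theorem and the prime number theorem, and all of it can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

This note is concerned with the arithmetic nature of the numbers
$$
\beta(s)=\sum_{\nu=0}^\infty\frac{(-1)^\nu}{(2\nu+1)^s}
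\qquad\text{for}\; s=2,4,6,\dots,
$$
the first of which is Catalan's constant.
T.~Rivoal and W.~Zudilin \cite{RZ03} showed that the list $\beta(2),\beta(4),\dots,\beta(14)$ contains an irrational number,
and Zudilin \cite{Zu19} later removed its last entry.

\begin{theorem}[Zudilin]
\label{th1}
There is an irrational number among
$$
\beta(2), \; \beta(4), \; \beta(6), \; \beta(8), \; \beta(10), \; \beta(12).
$$
\end{theorem}

The proof in \cite{Zu19} uses linear forms with fourteen tuned parameters.
It requires a $13$-fold integral representation, a numerical maximization of the integrand,
and an arithmetic factor governed by a step function tabulated on $46$ intervals.
With other parameters, L.~Lai and L.~Zhou \cite{LZ22} removed $\beta(12)$ as well,
and a recent preprint of OpenAI \cite{OAI26} presents a proof that $\beta(2)$ itself is irrational.
None of these results is used below. Our aim is a proof of Theorem~\ref{th1} that needs no machine computation:
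it takes only the prime number theorem for granted, and it ends with the inequality
$7\gamma+\log\frac54>\frac{65}{16}$ for Euler's constant $\gamma=0.577\dots$\,.

We take a rational function of the simplest type in \cite[Section~2]{Zu19} and replace the single series by a Hankel determinant.
Such determinants were proposed for irrationality proofs in \cite{Zu17}.
That their denominators can be much smaller than the entries suggest is the key observation in Fauzan's work \cite{Fa26} on $\zeta(5)$.
(For \cite{Fa26} and \cite{OAI26} we rely on the account in \cite{La26}.)
Closest to ours are the determinants of well-poised series that S.~Fischler, Lai, J.~Sprang and Zudilin \cite{FLSZ26}
and M.~Davidson \cite{Da26} use for odd zeta values.
Sorting poles into residue classes and minimizing a quadratic expression is a feature of Lai's paper \cite{La26}.
What we add is a setting in which every step is short: the size of the determinant is bounded termwise,
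its non-vanishing comes from counting real zeros, and one completion of the square treats all primes and prime powers at once.

In Section~\ref{s2} we introduce the determinants and show that they are small and non-zero.
Section~\ref{s3} deals with their denominators and completes the proof of Theorem~\ref{th1}.

\section{The construction}
\label{s2}

Throughout, $n$ is a positive even integer and $K=\{k\in\mathbb Z:|k|\le n/2\}$. Put
$$
P_m(t)=\prod_{\substack{|h|<2m\\ h\;\text{odd}}}(2t-h),
\qquad
Q(t)=\prod_{k\in K}(t-k),
\qquad
R_n(t)=\frac{2t\,P_{2n}(t)}{Q(t)^{13}}.
$$
The rational function $R_n(t)$ is even and has degree $-9n-12$. Our quantities are
\begin{equation*}
r_n=n!\det_{0\le i,j<n}L(t^{2i+2j}R_n),
\qquad\text{where}\quad
L(f)=\sum_{\nu=0}^\infty(-1)^\nu f(\nu+\tfrac12);
\end{equation*}
the series in the determinant converge absolutely.
Expanding two Vandermonde determinants over permutations $\sigma,\sigma'$ of $1,\dots,n$ gives
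\begin{equation}
S(\bt):=\prod_{1\le j<l\le n}(t_j^2-t_l^2)^2\prod_{j=1}^nR_n(t_j)
=\sum_{\sigma,\sigma'}\sgn(\sigma\sigma')\prod_{j=1}^nt_j^{2\sigma(j)+2\sigma'(j)-4}R_n(t_j).
\label{S}
\end{equation}
On applying $L$ in each variable we obtain Heine's classical formula
\begin{equation}
r_n=\sum_{\nu_1,\dots,\nu_n\ge0}(-1)^{\nu_1+\dots+\nu_n}S(\nu_1+\tfrac12,\dots,\nu_n+\tfrac12).
\label{heine}
\end{equation}

\begin{lemma}
\label{lem1}
We have $|r_n|\le(20n^7)^{-n^2}$.
\end{lemma}

\begin{proof}
Because of the zeros of $P_{2n}$, only the points with all $t_j=\nu_j+\frac12>2n$ contribute to \eqref{heine}.
For $t>2n$ we have $0<P_{2n}(t)<(2t)^{4n}$ and
$Q(t)=t\prod_{k=1}^{n/2}(t^2-k^2)>(\frac{15}{16})^{n/2}t^{n+1}$.
Since $(\frac{16}{15})^{13/2}<\frac85$, it follows that
$$
0<R_n(t)<\frac2{t^{12}}\Bigl(\frac{2^7}{5t^9}\Bigr)^n
=\frac2{t^{12}}\,(20n^9)^{-n}\Bigl(\frac t{2n}\Bigr)^{-9n}.
$$
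For $t\ge u>2n$, the inequality $(t^2-8n^2)^2\ge0$ yields
$$
t^2-u^2\le t^2-4n^2\le\frac{t^4}{16n^2}\le n^2\Bigl(\frac t{2n}\Bigr)^4\Bigl(\frac u{2n}\Bigr)^4,
$$
so that $\prod_{j<l}(t_j^2-t_l^2)^2\le n^{2n^2}\prod_j(t_j/2n)^{8n}$.
Hence $0\le S(\bt)\le(20n^7)^{-n^2}\prod_j2t_j^{-12}$ at the contributing points,
and it remains to note that $\sum_{\nu\ge2n}2(\nu+\frac12)^{-12}<1$.
\end{proof}

The series \eqref{heine} alternates, so its non-vanishing needs an argument.
We use the sign-change argument familiar from the theory of Chebyshev systems and multiple orthogonal polynomials
(compare \cite[Chapter~4]{NS91}).

\begin{lemma}
\label{lem2}
We have $r_n\ne0$.
\end{lemma}

\begin{proof}
Otherwise there is a real even polynomial $U\ne0$ of degree at most $2n-2$ such that $L(UVR_n)=0$
for all even polynomials $V$ of degree at most $2n-2$. Choosing $V=P_m/P_{2n}$ we get
\begin{equation}
L(fP_m)=0 \quad\text{for}\; 2n\le m<3n,
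\qquad\text{where}\quad f(t)=\frac{2t\,U(t)}{Q(t)^{13}}.
\label{orth}
\end{equation}
Write $f$ in partial fractions and form its inverse Laplace transform:
\begin{equation}
f(t)=\sum_{i=1}^{13}\sum_{k\in K}\frac{a_{i,k}}{(t-k)^i},
\qquad
F(x)=\sum_{i=1}^{13}\sum_{k\in K}a_{i,k}\frac{x^{i-1}e^{kx}}{(i-1)!}.
\label{pf}
\end{equation}
Checking each partial fraction separately, we see that
$$
f(t)=\int_0^\infty F(x)e^{-tx}\,\d x=\sum_{j=0}^\infty\frac{F^{(j)}(0)}{t^{j+1}}
\quad\text{for}\; t>\frac n2.
$$
Put $D=13(n+1)$. The function $f\ne0$ is even and of degree at most $2n-1-D$.
Therefore $F\ne0$ is odd and vanishes at $x=0$ to order at least $D-2n$.
On the other hand, a non-zero real sum $\sum_kp_k(x)e^{kx}$, with polynomials $p_k\ne0$ satisfying $\sum_k(1+\deg p_k)\le D$,
has at most $D-1$ real zeros counted with multiplicity.
(Divide by one of the exponentials and differentiate; this lowers $D$ by one, so Rolle's theorem and induction apply.)
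Thus $F$ has at most $2n-1$ real zeros other than $0$, and by symmetry at most $n-1$ positive ones.

Next, $P_m(\nu+\frac12)=4^m(2m)!\binom{\nu+m}{2m}$, which vanishes for $0\le\nu<m$, and the binomial theorem gives
$$
\sum_{\nu=m}^\infty(\mp1)^{\nu-m}\binom{\nu+m}{2m}e^{-(\nu+1/2)x}=(e^{x/2}\pm e^{-x/2})^{-2m-1}
\quad\text{for}\; x>0.
$$
For $2n\le m<3n$ the function $|F(x)|\,(e^{x/2}-e^{-x/2})^{-2m-1}$ is integrable on $(0,\infty)$,
because $2m+1<D-2n$ and $m>n/2$.
We may therefore insert the integral for $f$ in \eqref{orth} and sum under the integral sign.
In terms of the decreasing function $y(x)=(e^{x/2}+e^{-x/2})^{-1}$, the result is
$$
\int_0^\infty F(x)\,y(x)^{2m+1}\,\d x=0 \quad\text{for}\; 2n\le m<3n.
$$
Let $x_1,\dots,x_l$ be the positive points at which $F$ changes sign.
Since $l\le n-1$, a linear combination of these equalities reads
$$
\int_0^\infty F(x)\,y(x)^{4n+1}\prod_{j=1}^l\bigl(y(x)^2-y(x_j)^2\bigr)\,\d x=0.
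$$
But this integrand is continuous, never changes sign and is not identically zero, a contradiction.
\end{proof}

\section{Arithmetic of the determinants}
\label{s3}

From now on $q=p^e$, with $e\ge1$, denotes a power of a prime $p$, and $d_n=\operatorname{lcm}(1,\dots,n)$.
Split \eqref{S} into linear factors:
\begin{equation}
S(\bt)=\prod_{j<l}(t_j-t_l)^2(t_j+t_l)^2\prod_{j=1}^n(2t_j)
\;\times\;\prod_{j=1}^n\frac{\prod_{|h|<4n,\;h\;\text{odd}}(2t_j-h)}{\prod_{k\in K}(t_j-k)^{13}}.
\label{factors}
\end{equation}
For $\bk\in K^n$, consider the factors in \eqref{factors} whose value at $\bt=\bk$ is a multiple of $q$ (possibly zero).
Let $\varphi_q(\bk)$ be the number of these in the numerator minus the number in the denominator,
both counted with multiplicity. Define the positive rational number
$$
\Phi_n=\prod_{q\le n}p^{\varphi_q},
\qquad\text{where}\quad
\varphi_q=\min_{\bk\in K^n}\varphi_q(\bk).
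$$

\begin{lemma}
\label{lem3}
If $B$ is a positive integer with $B\beta(i)\in\mathbb Z$ for $i=2,4,\dots,12$, then $B^n\Phi_n^{-1}r_n\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $f$ be any of the functions $t^{2j}R_n(t)$, where $0\le j\le2n-2$, written in partial fractions as in \eqref{pf}.
For $k\in K$ we have
$$
L\bigl((t-k)^{-i}\bigr)=(-1)^k2^i\sum_{\nu=-k}^\infty\frac{(-1)^\nu}{(2\nu+1)^i}
=(-1)^k2^i\bigl(\beta(i)+\rho_{i,k}\bigr).
$$
Here $\rho_{i,k}$ is a finite sum of terms $\pm(2\nu+1)^{-i}$ with $|2\nu+1|<n$, so that $d_n^i\rho_{i,k}\in\mathbb Z$.
As $f$ is even, $a_{i,-k}=(-1)^ia_{i,k}$, and the values $\beta(i)$ with odd $i$ cancel out of $L(f)$. Consequently,
$$
B\,L(f)=\sum_{i=1}^{13}\sum_{k\in K}c_{i,k}\cdot a_{i,k}d_n^{-i}
$$
with integers $c_{i,k}$ that do not depend on $f$.
Observe that $a_{i,k}d_n^{-i}$ is the coefficient of $\tau^{-i}$ in the Laurent expansion of $f(k+d_n\tau)$ at $\tau=0$.
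Applying the formula in each variable of \eqref{S}, we find that $B^nr_n$ is an integer combination
of finitely many coefficients of the Laurent series
\begin{equation}
S(k_1+d_n\tau_1,\dots,k_n+d_n\tau_n), \qquad \bk\in K^n.
\label{laurent}
\end{equation}

Take a linear factor in \eqref{factors}, and let $v$ be its value at $\bk$.
In \eqref{laurent} it becomes $\gcd(v,d_n)$ times a polynomial with integer coefficients.
If it is in the denominator, then $|v|\le n$, so either $v=0$ or $v\mid d_n$. Accordingly, its reciprocal is
$$
\frac1{d_n\tau_j}
\qquad\text{or}\qquad
\frac1{v+d_n\tau_j}=\frac1v\sum_{\nu=0}^\infty\Bigl(-\frac{d_n}v\Bigr)^\nu\tau_j^\nu,
$$
in both cases $\gcd(v,d_n)^{-1}$ times a Laurent series with integer coefficients.
Since $\gcd(v,d_n)=\prod_{q\le n,\;q\mid v}p$, every coefficient of \eqref{laurent}
is an integer multiple of $\prod_{q\le n}p^{\varphi_q(\bk)}$, and hence of $\Phi_n$.
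\end{proof}

\begin{lemma}
\label{lem4}
With $\varepsilon_q=0$ for odd $q$ and $\varepsilon_q=1$ for even $q$, we have
$$
\varphi_q\ge-\frac{(7+4\varepsilon_q)n^2+13n}q-n-\frac{49q}8.
$$
\end{lemma}

\begin{remark}
\label{rem1}
This is where the determinant gains over a single series.
The denominator bound for $L(R_n)$ is dictated by the worst residue class modulo $q$, one that contains an extra pole of order~$13$.
In \eqref{factors}, placing many $k_j$ in the same class makes many factors $k_j-k_l$ divisible by $q$.
As a result the average class takes the place of the worst one, up to the terms $n+49q/8$.
\end{remark}

\begin{proof}[Proof of Lemma~\textup{\ref{lem4}}]
Fix $\bk\in K^n$. For a residue class $c$ modulo $q$, let $N_c$ be the number of entries of the list
$k_1,-k_1,\dots,k_n,-k_n$ that lie in $c$, and put
$$
w_c=\#\{h\;\text{odd}:|h|<4n,\;h\equiv2c\}-13\cdot\#\{k\in K:k\equiv c\}=w_{-c}.
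$$
The factors to the left of the sign $\times$ in \eqref{factors} are, up to sign, the pairwise differences of the entries of this list.
They contribute $\sum_c\binom{N_c}2$ to $\varphi_q(\bk)$, while the other factors contribute $\sum_jw_{k_j}=\frac12\sum_cN_cw_c$.
As $\sum_cN_c=2n$, we obtain
$$
\varphi_q(\bk)=\frac12\sum_cN_c(N_c+w_c)-n.
$$

The first count in $w_c$ is $4n/q$ rounded up or down if $q$ is odd, and is zero if $q$ is even.
The second count is $(n+1)/q$ rounded up or down.
So all the $w_c$ lie in an interval of length $14$, say with midpoint $w$, and
$\sum_cw_c=4n(1-\varepsilon_q)-13(n+1)$.
Writing $N_c=2n/q+z_c$, so that $\sum_cz_c=0$, we arrive at
$$
\varphi_q(\bk)=\frac nq\Bigl(2n+\sum_cw_c\Bigr)-n+\frac12\sum_cz_c(z_c+w_c-w).
$$
Each of the $q$ terms of the last sum is at least $-\frac14(w_c-w)^2\ge-\frac{49}4$, and the lemma follows.
\end{proof}

Finally, we recall three standard consequences of the prime number theorem: as $n\to\infty$,
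\begin{equation}
\sum_{q\le n}\log p\sim n,
\qquad
\sum_{q\le n}q\log p\sim\frac{n^2}2,
\qquad
\sum_{q\le n}\frac{\log p}q=\log n-\gamma+o(1).
\label{pnt}
\end{equation}
The first is the theorem itself. It implies that $\frac1n\sum_{q\le n}g(q/n)\log p\to\int_0^1g(x)\,\d x$
for every Riemann integrable $g$, and the choice $g(x)=x$ gives the second.
For the third, take the fractional part $g(x)=\{1/x\}$, whose integral is $1-\gamma$, and use
$\sum_{q\le n}\lfloor n/q\rfloor\log p=\log n!=n\log n-n+o(n)$.

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Suppose that the six numbers are rational, with common denominator $B$.
By Lemmas~\ref{lem2} and~\ref{lem3}, $B^n\Phi_n^{-1}|r_n|$ is a positive integer for every even $n>0$.
From Lemma~\ref{lem4}, the asymptotics \eqref{pnt} and $\sum_q\varepsilon_q(\log p)/q=\log2$ we get
$$
\frac{\log\Phi_n^{-1}}{n^2}\le7(\log n-\gamma)+4\log2+1+\frac{49}{16}+o(1),
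$$
while Lemma~\ref{lem1} says that $n^{-2}\log|r_n|\le-7\log n-\log20$. Therefore,
$$
\limsup_{n\to\infty}\frac{\log(B^n\Phi_n^{-1}|r_n|)}{n^2}
\le\frac{65}{16}-7\gamma-\log\frac54
<4.07-3.99-0.2<0.
$$
Our positive integers thus tend to $0$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Da26}
\textsc{M.~Davidson},
The irrationality of $\zeta(5)$ and finite windows of odd zeta values,
\emph{Preprint} \texttt{arXiv:2612.06858} (2026).

\bibitem{Fa26}
\textsc{Fauzan},
$\zeta(5)$ is irrational,
\emph{Preprint} (17 September 2026).

\bibitem{FLSZ26}
\textsc{S.~Fischler}, \textsc{L.~Lai}, \textsc{J.~Sprang} and \textsc{W.~Zudilin},
Many more odd zeta values are irrational,
\emph{Preprint} \texttt{arXiv:2611.16156} (2026).

\bibitem{La26}
\textsc{L.~Lai},
The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$,
\emph{Preprint} \texttt{arXiv:2610.06838} (2026).

\bibitem{LZ22}
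\textsc{L.~Lai} and \textsc{L.~Zhou},
At least two of $\zeta(5),\zeta(7),\dots,\zeta(35)$ are irrational,
\emph{Publ. Math. Debrecen} \textbf{101} (2022), 353--372; \texttt{arXiv:2103.00904}.

\bibitem{NS91}
\textsc{E.\,M.~Nikishin} and \textsc{V.\,N.~Sorokin},
\emph{Rational approximations and orthogonality},
Transl. Math. Monographs \textbf{92} (Amer. Math. Soc., Providence, RI, 1991).

\bibitem{OAI26}
\textsc{OpenAI},
Catalan's constant is irrational,
\emph{Preprint} (24 September 2026), \url{https://github.com/openai/math}.

\bibitem{RZ03}
\textsc{T.~Rivoal} and \textsc{W.~Zudilin},
Diophantine properties of numbers related to Catalan's constant,
\emph{Math. Ann.} \textbf{326} (2003), 705--721.

\bibitem{Zu17}
\textsc{W.~Zudilin},
A determinantal approach to irrationality,
\emph{Constr. Approx.} \textbf{45} (2017), 301--310.

\bibitem{Zu19}
\textsc{W.~Zudilin},
Arithmetic of Catalan's constant and its relatives,
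\emph{Abh. Math. Semin. Univ. Hambg.} \textbf{89} (2019), 45--53; \texttt{arXiv:1804.09922}.

\end{thebibliography}

\end{document}
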